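\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\xxx}{\mathbf x}
\newcommand{\eee}{\mathbf e}
\newcommand{\pijx}{\pi_0^*(\mathcal J_0\mathcal X)}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Boxx}{Box}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{subsection}
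\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[The Manin conjecture for toric stacks: an elementary proof]
{An elementary proof of the Manin conjecture for toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darda and Yasuda proved the Manin conjecture for split toric stacks over
number fields, with a power-saving error term, by adelic harmonic analysis.
We give a short real-variable proof of their theorem, including the error
term and an explicit leading constant. The proof rests on a Riemann sum over
the points of an ideal and on a recursion for integrals over an orthant. It
uses no Poisson formula, $L$-functions, contour integration or hyperbola
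method.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manin conjecture}
Let $X$ be a Fano variety of Picard number $\rho(X)$ over a number field $F$,
with $X(F)$ Zariski dense. The Manin conjecture \cite{FMT,Peyre} predicts
that, after removing a thin set, the number of rational points of
anticanonical height at most $B$ is asymptotic to $CB(\log B)^{\rho(X)-1}$.

For toric varieties this is a theorem of Batyrev and Tschinkel \cite{BT}, who
used the Poisson formula. Salberger \cite{Salberger} and de la Bret\`eche
\cite{Breteche} treated split toric varieties over $\QQ$ with globally
generated anticanonical bundle by means of universal torsors, the latter with
a power saving. Santens \cite{Santens} gave a proof by harmonic analysis on
universal torsors. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} recently
obtained the leading term for a class of compactifications of solvable groups
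that includes toric varieties, by first counting points whose vector of
heights lies in a translated box.

\subsection{Manin conjecture for stacks}
Following work of Darda \cite{Darda} and of Ellenberg, Satriano and
Zureick-Brown \cite{ESZB}, Darda and Yasuda \cite{DYconj} formulated the
conjecture for a Deligne--Mumford stack $\XX$. Their heights depend on a line
bundle and on a \emph{raising function} $c$ on the finite set $\pijx$ of
twisted sectors. For the anticanonical bundle and $c=1-\age$, the expected
order of growth is $B(\log B)^{b-1}$, where
\[
b:=\rho(\XX)+\#\pijx .
\]
We know of two proofs for split toric stacks.
\begin{itemize}
\item Darda and Yasuda \cite[Theorem 1.3.1, Corollary 4.4.5]{DY} treat every
number field and obtain a power saving. They apply the Poisson formula on the
adelic points of the stacky torus, bound the resulting Hecke $L$-functions
uniformly in the character, and continue the height zeta function by the
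residue theorem in several variables of Chambert-Loir and Tschinkel
\cite[Theorem 3.1.14]{CLT}.
\item Bongiorno \cite{Bon1,Bon2} obtains the leading term over $\QQ$. He
constructs an extended universal torsor, counts points with all heights
prescribed, and then applies the hyperbola method of Pieropan and Schindler
\cite{PS}.
\end{itemize}

\subsection{Toric stacks}
Let $F$ have degree $m$, with $r_1$ real and $r_2$ complex places, and put
$r=r_1+r_2$. Let $U$ be its unit group, $w$ the number of its roots of unity,
$\Cl$ its class group, $h=\#\Cl$, $R$ its regulator and $\Delta$ the absolute
value of its discriminant. We write $\Nm$ for the norm of an ideal,
$q_\fp=\Nm\fp$ for a prime $\fp$, and
\[
\kappa:=\frac{2^{r_1}(2\pi)^{r_2}hR}{w\sqrt\Delta}.
\]

Let $\XX\neq\Spec F$ be the split toric stack over $F$ given by a complete
simplicial stacky fan $(\Sigma,N,\beta)$ \cite{BCS}. Fix a decomposition
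$N=\ZZ^d\oplus\bigoplus_i\ZZ/n_i\ZZ$, where $d\geq0$. The stacky torus of
$\XX$ is $\TT=\Gm^d\times\prod_iB\mu_{n_i}$, and the isomorphism classes of
its $F$-points form the group
\[
\TT(F)=(F^\times)^d\times\prod_iF^\times/(F^\times)^{n_i}=N\otimes F^\times .
\]
Let $H=H_{K^{-1}_{\XX,\orb}}$ be the height of \cite{DY}. It is given by a
function $\Phi$ on $N$ at the finite places and a piecewise linear function
$\phi$ on $V:=N\otimes\RR=\RR^d$ at the infinite places
(Definition~\ref{def:height}). We prove the theorem of Darda and Yasuda in
the following form.

\begin{thm}[Corollary \ref{cor:main}]\label{thm:main}
There are $\delta>0$ and a real polynomial $P$ of degree $b-1$ such that
\[
\#\{x\in\TT(F)\mid H(x)\leq B\}=BP(\log B)+O(B^{1-\delta})
\qquad(B\to\infty).
\]
The leading coefficient of $P$ is the positive number
\[
C=\alpha\,\kappa^{b+d}\,\Big(\frac{w}{hR}\Big)^{d}\,
\prod_i[U:U^{n_i}]\cdot\Big(\int_Ve^{-\phi}\Big)^{r}\cdot\mathfrak S ,
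\]
where $\alpha$ is the polytope volume of Definition~\ref{def:alpha} and
\[
\mathfrak S:=\prod_\fp\Big((1-q_\fp^{-1})^{b+d}
\sum_{y\in N}q_\fp^{-\Phi(y)}\Big).
\]
\end{thm}

As in \cite{DY}, the anticanonical bundle need not be ample or nef. From
number theory we use only the basic facts on ideals, the finiteness of $\Cl$,
the unit theorem and the covolume of an ideal \cite[Chapters I and V]{Lang}.

The proof has three steps. Let $S$ be the set of rays and twisted sectors.
\begin{enumerate}
\item We write the integrated counting function as a sum over independent
integral ideals $(\fa_s)_{s\in S}$. The summand is a translate of one fixed
function, which is Lipschitz and decays exponentially
(Proposition~\ref{prop:euler}).
\item Each sum over ideals is an integral plus an error
(Proposition~\ref{prop:ideals}). We keep the errors: summing the function
against them only produces another exponentially decaying function
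(Lemma~\ref{lem:errors}).
\item We are left with finitely many integrals of such functions over
orthants. By induction on the dimension, each is a polynomial in $\log B$ up
to a power saving (Proposition~\ref{prop:cones}).
\end{enumerate}
The second step replaces the harmonic analysis, and the third replaces the
residue theorem or the hyperbola method. Points for which some $\fa_s$ is
small need no separate estimate, and the Northcott property needs no separate
proof.

The individual ingredients have earlier sources. Splitting off one zeta
factor for each element of $S$ comes from \cite{BT,DY}. It corresponds to the
M\"obius inversion in \cite{Salberger,Bon1}, and one ideal sum per boundary
divisor is also separated in \cite[Proposition 3.1]{TTT}.
Proposition~\ref{prop:ideals} is a form of Hecke's equidistribution of ideals
\cite{Hecke}, proved by the classical lattice point count
\cite[Chapter VI]{Lang} and stated on the Arakelov class group
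\cite{Schoof}. The recursion in the third step is an integrated form of the
differentiation formula for multivariate truncated powers
\cite{Dahmen,BH}. The final differencing argument is classical. Our
contribution is to combine these as above.

Section~\ref{sec:tori} treats divisor classes for stacky tori and the
distribution of ideals. Section~\ref{sec:heights} describes the height and
the integrals over orthants. Section~\ref{sec:count} proves the theorem.
Implied constants may depend on $F$, on the stacky fan and, except in
Proposition~\ref{prop:ideals}, on the function $f$ under discussion. The
letter $\delta$ denotes a positive constant that may be decreased as we go.
We write $t_+=\max(t,0)$, and Lebesgue measure on a zero-dimensional space
has mass one.

\section{Split stacky tori}\label{sec:tori}
We describe $\TT(F)$ by divisors and compare sums over ideals with integrals.

\subsection{Divisor classes}
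\subsubsection{}
For an infinite place $v$, let $|\cdot|_v$ be the usual absolute value raised
to the power $[F_v:\RR]$. For an invertible element $x$ of
$F_\RR=\prod_{v\mid\infty}F_v$, put $\Log x=(\log|x_v|_v)_v\in\RR^r$. Let
$\mathcal I=\bigoplus_\fp\ZZ$ be the group of fractional ideals. The
\emph{Arakelov class group} $\cC$ is the cokernel of
\[
\dv:F^\times\to\mathcal I\oplus\RR^r,\qquad x\mapsto((x),-\Log x).
\]
We write $\cC$ additively and denote classes by brackets, so that
$[x\fa]=[\fa]+[\Log x]$. It is a Lie group with identity component
$\RR^r/\Log U$ and component group $\Cl$. By the product formula,
\[
\deg([\fa]+[\xi]):=\log\Nm\fa+\sum_v\xi_v
\]
is a well-defined homomorphism $\cC\to\RR$. Its kernel $\cC^0$ is an
extension of $\Cl$ by the compact torus $\{\sum_v\xi_v=0\}/\Log U$.

The vector $\eee=([F_v:\RR]/m)_v$ has degree one. We identify
$\cC^0\times\RR$ with $\cC$ by $(\theta,u)\mapsto\theta+[u\eee]$. Let
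$d\theta$ be the Haar probability measure on $\cC^0$. By the definition of
$R$, the Haar measure on $\cC$ that is locally the Lebesgue measure of
$\RR^r$ is $hR\,d\theta\,du$.

\subsubsection{}\label{par:tensor}
We now tensor with $N$. Put $\cD=N\otimes\mathcal I=\bigoplus_\fp N$. As a
compact torus is divisible, we have
\[
N\otimes\cC=K\times V,\qquad
K:=N\otimes\cC^0=(\cC^0)^d\times\prod_i\Cl/n_i\Cl ,
\]
and $K$ is a compact group. We denote by $\bar y$ the image of $y\in N$ in
$V$. For $D\in\cD$ and $\xi\in V^r=N\otimes\RR^r$, the class
$[D]+[\xi]\in N\otimes\cC$ has $V$-component
$\sum_\fp\bar D_\fp\log q_\fp+\sum_v\xi_v$.

The map $V^r\to N\otimes\cC$ has open image and discrete kernel $(\Log U)^d$.
The Haar measure on $N\otimes\cC$ that is locally the Lebesgue measure of
$V^r$ is
\begin{equation}\label{eq:haar}
(hR)^d\prod_i\#(\Cl/n_i\Cl)
\end{equation}
times the product of the probability measure on $K$ and the Lebesgue measure
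on $V$.

\begin{lem}\label{lem:exact}
There is an exact sequence
\[
0\to W\to\TT(F)\xrightarrow{\ \dv\ }\cD\oplus V^r\to N\otimes\cC\to0
\]
with $\#W=w^d\prod_i\big([U:U^{n_i}]\cdot\#(\Cl/n_i\Cl)\big)$.
\end{lem}

\begin{proof}
Tensor products are right exact, so we only have to count the kernel $W$. A
summand $\ZZ$ of $N$ contributes the roots of unity. A summand $\ZZ/n\ZZ$
contributes the group of $x\in F^\times/(F^\times)^n$ such that $(x)=\fa^n$
for some ideal $\fa$. Taking the class of $\fa$ maps this group onto
$\Cl[n]$ with kernel $U/U^n$, and $\#\Cl[n]=\#(\Cl/n\Cl)$.
\end{proof}

\subsection{Measures}
\subsubsection{}
A function $f:\cC\to\RR$ is called \emph{Lipschitz} if
\begin{equation}\label{eq:lip}
\|f\|:=\sup_z|f(z)|+\sup_{z,\ \xi\neq0}\frac{|f(z+[\xi])-f(z)|}{|\xi|}
\end{equation}
is finite, where $z\in\cC$ and $\xi\in\RR^r$.

\begin{mydef}
We define measures $\mu$ and $\lambda$ on $\cC$ by
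\[
\int f\,d\mu=\sum_\fa\frac{f([\fa])}{\Nm\fa},\qquad
\int f\,d\lambda=\kappa\int_0^\infty\!\!\int_{\cC^0}f(\theta,u)\,d\theta\,du,
\]
where $\fa$ runs over the nonzero integral ideals. We put
$\varepsilon=\mu-\lambda$. For an integer $k\geq0$, we put
$\psi_k(z)=(1-|\deg z-k|)_+$ and $\varepsilon^{(k)}=\psi_k\,\varepsilon$.
\end{mydef}

All these measures are supported in $\{\deg\geq0\}$, where $\sum_k\psi_k=1$.
Hence $\varepsilon=\sum_k\varepsilon^{(k)}$.

\subsubsection{}
The following estimate is the source of the power saving.

\begin{prop}\label{prop:ideals}
Uniformly in $k\geq0$ and in Lipschitz functions $f$, one has
\[
\int f\,d\varepsilon^{(k)}\ll e^{-k/m}\|f\| .
\]
The total variation of $\varepsilon^{(k)}$ is bounded independently of $k$.
\end{prop}

\begin{proof}
The measure $\varepsilon^{(0)}$ is finite, so assume $k\geq1$. Cover the
compact set $\{|\deg|\leq1\}$ by finitely many charts $[\fb]+[\Omega]$, where
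$\fb\in\mathcal I$ and $\Omega\subset\RR^r$ is an open ball that maps
injectively to $\cC$. Fix a smooth partition of unity on that compact set,
with compact supports in the charts. Its translate by $[k\eee]$ splits
$\psi_kf$ into a fixed number of pieces. Each piece has the form
\[
[\fb]+[\xi+k\eee]\longmapsto f_0(\xi)\qquad(\xi\in\Omega)
\]
and vanishes elsewhere. Here $f_0:\RR^r\to\RR$ is supported in a fixed
compact subset of $\Omega$, and its supremum and Lipschitz constant are
$O(\|f\|)$.

We have $[\fa]=[\fb]+[\xi+k\eee]$ if and only if $\fa=x\fb$ for some
$x\in F^\times$ with $\Log x=\xi+k\eee$, and then there are exactly $w$ such
$x$. The $\mu$-integral of the piece is therefore
\begin{equation}\label{eq:riemann}
\frac1w\sum_{0\neq x\in\fb^{-1}}\frac{f_0(\Log x-k\eee)}{\Nm(x\fb)}
=\frac{e^{-k}}{w\Nm\fb}\sum_{x\in\fb^{-1}}\Psi(e^{-k/m}x),
\end{equation}
where $\Psi(x)=f_0(\Log x)/\prod_v|x_v|_v$ on $F_\RR^\times$ and $\Psi=0$ on
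the rest of $F_\RR$. The support of $\Psi$ lies in a fixed compact subset of
$F_\RR^\times$, so $\Psi$ has Lipschitz constant $O(\|f\|)$ on $F_\RR$.

The lattice $\fb^{-1}\subset F_\RR$ has covolume
$2^{-r_2}\sqrt\Delta/\Nm\fb$. Thus \eqref{eq:riemann} is a Riemann sum of
mesh $O(e^{-k/m})$, and up to an error $O(e^{-k/m}\|f\|)$ it equals
\[
\frac{2^{r_2}}{w\sqrt\Delta}\int_{F_\RR}\Psi
=\frac{2^{r_2}}{w\sqrt\Delta}\cdot2^{r_1}\pi^{r_2}\int_{\RR^r}f_0
=\frac{\kappa}{hR}\int_{\RR^r}f_0 .
\]
The first equality is integration in polar coordinates. Since $\psi_k$
vanishes in negative degrees, the last expression is the $\lambda$-integral
of the piece. This proves the estimate.

Finally, the total variation of $\varepsilon^{(k)}$ is at most
$\int\psi_k\,d(\mu+\lambda)=\int d\varepsilon^{(k)}+2\kappa$, which is
bounded by the case $f=1$.
\end{proof}

\section{Heights}\label{sec:heights}
We recall the height of \cite{DY} and express the counting problem through a
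single function.

\subsection{Twisted sectors via fans}
Let $\Sigma(j)$ be the set of $j$-dimensional cones of $\Sigma$. For
$\rho\in\Sigma(1)$, let $b_\rho\in\ZZ^d\subset N$ be the free part of the
element that $\beta$ assigns to $\rho$. Every $\xxx\in V$ lies in a cone of
$\Sigma$, and this cone is simplicial. So there is a unique expression
$\xxx=\sum_\rho a_\rho(\xxx)\bar b_\rho$ with $a_\rho(\xxx)\geq0$ in which
the rays with nonzero coefficient belong to one cone. Put
\[
\Boxx(\Sigma):=\{y\in N\mid a_\rho(\bar y)<1\text{ for all }\rho\}.
\]
This is a finite set, and every $y\in N$ decomposes as
\begin{equation}\label{eq:decomp}
y=\langle y\rangle+\sum_\rho\lfloor a_\rho(\bar y)\rfloor\,b_\rho,
\qquad\langle y\rangle\in\Boxx(\Sigma).
\end{equation}

We use the standard dictionary between toric stacks and fans. The Picard
number is $\#\Sigma(1)-d$. The sectors are indexed by $\Boxx(\Sigma)$
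\cite[Proposition 4.7]{BCS}, the untwisted one by $0$, and
$\age(y)=\sum_\rho a_\rho(\bar y)$. (This indexing is valid over $F$, since
$\XX$ is a quotient by a diagonalizable group and all homomorphisms from
$\mu_n$ to that group are defined over $F$.) Thus
\[
S:=\{b_\rho\mid\rho\in\Sigma(1)\}\sqcup\big(\Boxx(\Sigma)-\{0\}\big)
\subset N\qquad\text{satisfies}\qquad\#S=b+d .
\]

\subsection{Heights}
\subsubsection{}
The anticanonical raising function is given by $c(0)=0$ and $c(y)=1-\age(y)$
for $y\in\Boxx(\Sigma)-\{0\}$. The height chosen in
\cite[Subsections 3.2 and 3.4]{DY} is the following.

\begin{mydef}\label{def:height}
For $\xxx\in V$ and $y\in N$, put
\[
\phi(\xxx)=\sum_\rho a_\rho(\xxx),\qquad
\Phi(y)=\phi(\bar y)+c(\langle y\rangle).
\]
For $D\in\cD$ and $\xi\in V^r$, put
\[
h_0(D)=\sum_\fp\Phi(D_\fp)\log q_\fp,\qquad
h_\infty(\xi)=\sum_{v\mid\infty}\phi(\xi_v).
\]
If $x\in\TT(F)$ and $\dv x=(D,\xi)$, then $H(x):=e^{h_0(D)+h_\infty(\xi)}$.
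\end{mydef}

The factors $[F_v:\RR]$ of \cite{DY} are contained in our normalization of
$|\cdot|_v$.

\subsubsection{}
From now on the fan enters only through the next lemma.

\begin{lem}\label{lem:fan}
\begin{enumerate}
\item The function $\phi$ has a finite Lipschitz constant, and
$\phi(\xxx)\gg|\xxx|$.
\item The function $\Phi$ takes values in $\ZZ_{\geq0}$, and each $y\in N$ is
a sum of $\Phi(y)$ elements of $S$. One has $\Phi^{-1}(0)=\{0\}$ and
$\Phi^{-1}(1)=S$.
\item The set $S$ generates $N$, and there is a relation
$\sum_{s\in S}p_s\bar s=0$ with all $p_s>0$ and $\sum_sp_s=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\phi$ is continuous, linear on each cone and positive away
from $0$.

(2) We have
$\phi(\bar y)=\age(\langle y\rangle)+\sum_\rho\lfloor a_\rho(\bar y)\rfloor$.
Hence $\Phi(y)$ equals $\sum_\rho\lfloor a_\rho(\bar y)\rfloor$, increased by
one if $\langle y\rangle\neq0$. This is the number of elements of $S$,
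counted with multiplicity, in \eqref{eq:decomp}. The assertions follow.

(3) Generation follows from (2). In particular $S\neq\emptyset$, since
$N\neq0$. Writing $-\sum_{s\in S}s$ as a sum of elements of $S$ gives a
relation with positive coefficients, which we rescale.
\end{proof}

\subsection{Cones}
\subsubsection{}
Consider the linear map
\[
L:\RR^S\to V\times\RR,\qquad u\mapsto\sum_su_s(\bar s,1).
\]
By Lemma~\ref{lem:fan}(3) it is surjective, so its fibres have dimension
$b-1$. We give the fibres the quotient of the Lebesgue measures of $\RR^S$
and $V\times\RR$.

\begin{mydef}\label{def:alpha}
Let $\mathsf V(\xxx,\tau)$ be the volume of the polytope
$L^{-1}(\xxx,\tau)\cap\RR^S_{\geq0}$. We put $\alpha:=\mathsf V(0,1)$.
\end{mydef}

The fibre over $(0,1)$ contains the point $p$ of Lemma~\ref{lem:fan}(3),
whose coordinates are positive. Hence $\alpha>0$.

\subsubsection{}
Put $|(\xxx,\tau)|=|\xxx|+|\tau|$. We say that $f:V\times\RR\to\RR$
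\emph{decays} if it is continuous and $f(a)\ll e^{-\delta|a|}$ for some
$\delta>0$. For such $f$, for $I\subset S$ and for $t\in\RR$, put
\[
J_I(f;t):=\int_{\RR^I_{\geq0}}f\big(Lu-(0,t)\big)\,du ,
\]
where $\RR^I\subset\RR^S$ is the coordinate subspace. The integrand is
$O(e^{\delta t-\delta\sum u_s})$. So the integral converges absolutely, and
$J_I(f;t)\ll e^{\delta t}$ is integrable near $t=-\infty$.

Let $b(I)$ be the dimension of the space of relations
$\{u\in\RR^I\mid\sum u_s\bar s=0\}$. The relation $p$ involves every element
of $S$, so
\begin{equation}\label{eq:bI}
b(S)=b,\qquad b(I)\leq b-1\quad\text{for }I\neq S .
\end{equation}

\begin{prop}\label{prop:cones}
Suppose that $f$ decays.
\begin{enumerate}
\item For each $I\subset S$ there are $\delta>0$ and a polynomial $Q_I$ of
degree less than $b(I)$ such that $J_I(f;t)=Q_I(t)+O(e^{-\delta t})$ for
$t\geq0$. (If $b(I)=0$, this means that $Q_I=0$.)
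\item The coefficient of $t^{b-1}$ in $Q_S$ is $\alpha\int_{V\times\RR}f$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $\#I$. Suppose first that $0$ is not in the convex
hull of $\{\bar s\mid s\in I\}$; this includes the case $I=\emptyset$. By
compactness there is $\eta\in(0,1]$ such that
$|\sum u_s\bar s|\geq2\eta\sum u_s$ on $\RR^I_{\geq0}$. Then
\[
|Lu-(0,t)|\geq2\eta\sum u_s+\eta\Big(t-\sum u_s\Big)
=\eta\Big(t+\sum u_s\Big),
\]
and the claim holds with $Q_I=0$.

Otherwise, choose $p'\in\RR^I_{\geq0}$ with $Lp'=(0,1)$. Move a point $u$ of
the orthant in the direction $-p'$ as far as the orthant allows. Outside a
null set, this gives a unique expression
\[
u=u'+\tau p',\qquad\tau\geq0,\quad u'\in\RR_{\geq0}^{I-\{s\}},\quad p'_s>0 ,
\]
where $s$ is the index that minimizes $u_s/p'_s$. On the part of the orthant
that belongs to $s$, we have $du=p'_s\,du'\,d\tau$ and
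$Lu-(0,t)=Lu'-(0,t-\tau)$. Therefore
\begin{equation}\label{eq:recursion}
J_I(f;t)=\sum_{s:\,p'_s>0}p'_s\int_{-\infty}^tJ_{I-\{s\}}(f;t')\,dt' .
\end{equation}
If $p'_s>0$, then the relation $p'$ does not lie in $\RR^{I-\{s\}}$, so
$b(I-\{s\})<b(I)$. By induction, for $t'\geq0$ the integrand in
\eqref{eq:recursion} is a polynomial of degree less than $b(I)-1$ plus
$O(e^{-\delta t'})$. The integral of this remainder over $[0,t]$ is a
constant plus $O(e^{-\delta t})$, and the range $t'<0$ contributes a
constant. The claim follows.

(2) The function $\mathsf V$ is positively homogeneous of degree $b-1$, so
for $t\geq1$ we have
\[
t^{1-b}J_S(f;t)=\int_{V\times\RR}f(\xxx,\tau)\,
\mathsf V\Big(\frac{\xxx}{t},1+\frac\tau t\Big)\,d\xxx\,d\tau .
\]
The polytope over $(\xxx,\tau)$ lies in $[0,|\tau|]^S$, so
$\mathsf V(\xxx,\tau)\ll(1+|\tau|)^{b-1}$.

Moreover, $\mathsf V$ is continuous at $(0,1)$. Indeed, let $0<\eta<1$. Every
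point close enough to $(0,1)=Lp$ has the form $L\tilde p$ with
$(1-\eta)p_s\leq\tilde p_s\leq(1+\eta)p_s$ for all $s$. Its polytope is a
translate of $\{u\in\ker L\mid u+\tilde p\geq0\}$, which lies between the
dilates of $\{u\in\ker L\mid u+p\geq0\}$ by $1-\eta$ and by $1+\eta$.

Dominated convergence now gives $t^{1-b}J_S(f;t)\to\alpha\int f$ as
$t\to\infty$.
\end{proof}

\subsection{Global height}
\subsubsection{}
We record a divisor class and a logarithmic height as a point of the group
\[
A:=(N\otimes\cC)\times\RR=K\times V\times\RR .
\]
We give $A$ the product of the probability measure on $K$ and Lebesgue
measure. For $a\in A$, let $|a|$ be the norm of its image in $V\times\RR$. As
before, a function on $A$ \emph{decays} if it is continuous and
$O(e^{-\delta|a|})$ for some $\delta>0$. It is \emph{Lipschitz} if the norm
\eqref{eq:lip}, formed with translations by $V^r\times\RR$, is finite.

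\subsubsection{}
We shall first study the integrated counting function
\[
\cN_1(t):=\sum_{x\in\TT(F)}\big(t-\log H(x)\big)_+\in[0,\infty].
\]
The infinite places are accounted for by the following function on $A$:
\[
g(z,\tau):=\#W\sum_{\substack{\xi\in V^r\\ z+[\xi]=0}}
e^\tau\big(-\tau-h_\infty(\xi)\big)_+
\qquad(z\in N\otimes\cC,\ \tau\in\RR).
\]
By Lemma~\ref{lem:exact}, the divisors of points of $\TT(F)$ are the pairs
$(D,\xi)$ with $[D]+[\xi]=0$, and each occurs $\#W$ times. Hence
\begin{equation}\label{eq:N1}
e^{-t}\cN_1(t)=\sum_{D\in\cD}e^{-h_0(D)}\,g\big([D],h_0(D)-t\big).
\end{equation}

\begin{lem}\label{lem:g}
The function $g$ is Lipschitz and decays, and
\[
\int_Ag=\Big(\frac w{hR}\Big)^d\prod_i[U:U^{n_i}]\cdot
\Big(\int_Ve^{-\phi}\Big)^r .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fan}(1), a nonzero term has $\tau<0$ and $|\xi|\ll|\tau|$.
The $V$-component of $z$ is $-\sum_v\xi_v$, so $|(z,\tau)|\ll|\tau|$ wherever
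$g\neq0$. The sum runs over a coset of a fixed discrete subgroup of $V^r$, or
is empty. It therefore has $O((1+|\tau|)^{dr})$ nonzero terms, uniformly in
$z$. Thus $g\ll e^{-|\tau|}(1+|\tau|)^{dr+1}$, which gives the exponential
bound.

Translating $(z,\tau)$ by $(\xi',\tau')\in V^r\times\RR$ of length
$\eta\leq1$ replaces $(\xi,\tau)$ by $(\xi-\xi',\tau+\tau')$ in each term.
Nothing changes if $\tau>1$. Otherwise $O((1+|\tau|)^{dr})$ terms change,
each by $O(\eta\,e^{-|\tau|}(1+|\tau|))$. So $g$ is Lipschitz, and in
particular continuous.

Finally,
$\int_\RR e^\tau(-\tau-h_\infty(\xi))_+\,d\tau=e^{-h_\infty(\xi)}$. Unfolding
the sum over $\xi$ shows that $\int_Ag$ is $\#W\int_{V^r}e^{-h_\infty}$
divided by \eqref{eq:haar}. It remains to insert the value of $\#W$ from
Lemma~\ref{lem:exact}.
\end{proof}

\section{Analysis of the counting function}\label{sec:count}
Each $s\in S$ defines a homomorphism
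\[
\iota_s:\cC\to A,\qquad z\mapsto(s\otimes z,\deg z).
\]
In the coordinates $\cC=\cC^0\times\RR$ and $A=K\times V\times\RR$, it is
$(\theta,u)\mapsto(s\otimes\theta,u\bar s,u)$. For a decaying function $f$ on
$A$, a subset $I\subset S$ and $\nu\in\{\mu,\lambda,\varepsilon\}$, put
\[
(\nu_If)(a):=\int_{\cC^I}f\Big(a+\sum_{s\in I}\iota_s(z_s)\Big)
\prod_{s\in I}d\nu(z_s).
\]
The integrand is $O(e^{-\delta\sum\deg z_s})$, locally uniformly in $a$, and
\[
\int e^{-\delta\deg}\,d(\mu+\lambda)
=\sum_\fa(\Nm\fa)^{-1-\delta}+\frac\kappa\delta<\infty .
\]
So these integrals converge absolutely and are continuous in $a$. The same
holds if different variables carry different measures, and we may integrate
in any order.

\subsection{Product over finite places}
We turn the sum over $D$ in \eqref{eq:N1} into independent sums over ideals.

\begin{prop}\label{prop:euler}
The product $\mathfrak S$ converges absolutely and is positive. There is a
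decaying Lipschitz function $g_1$ on $A$ such that
$\int_Ag_1=\mathfrak S\int_Ag$ and
\[
e^{-t}\cN_1(t)=(\mu_Sg_1)(0,-t)\qquad(t\in\RR).
\]
In particular, $\cN_1(t)$ is finite.
\end{prop}

\begin{proof}
Write $Y^y$, for $y\in N$, for the basis of the group ring $\ZZ[N]$. Define
integers $\gamma(y,j)$ by the following identity in $\ZZ[N][[X]]$:
\begin{equation}\label{eq:local}
\sum_{y\in N}Y^yX^{\Phi(y)}
=\Big(\sum_{y\in N,\ j\geq0}\gamma(y,j)Y^yX^j\Big)
\prod_{s\in S}\frac1{1-Y^sX}.
\end{equation}
By Lemma~\ref{lem:fan}(2), the left side is well defined and is congruent to
$1+X\sum_sY^s$ modulo $X^2$. So the series in parentheses is congruent to $1$
modulo $X^2$.

Multiplying out the denominators shows that $|\gamma(y,j)|\leq2^{\#S}$. It
also shows that $\gamma(y,j)\neq0$ only if $y$ is a sum of $j$ elements of
$S$, in which case $|\bar y|\ll j$. Hence $\sum_y|\gamma(y,j)|\ll j^d$ for
$j\geq2$.

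For $E\in\cD$ and a nonzero integral ideal $\fm$, put
\[
\gamma(E,\fm)=\prod_\fp\gamma(E_\fp,\ord_\fp\fm),\qquad
a_{E,\fm}=([E],\log\Nm\fm)\in A .
\]
The preceding bounds give $|a_{E,\fm}|\ll\log\Nm\fm$ whenever
$\gamma(E,\fm)\neq0$, and
\begin{equation}\label{eq:moment}
\sum_{E,\fm}\frac{|\gamma(E,\fm)|}{(\Nm\fm)^{2/3}}
=\prod_\fp\big(1+O(q_\fp^{-4/3})\big)<\infty .
\end{equation}
Substitute $Y^y=1$ and $X=q_\fp^{-1}$ in \eqref{eq:local}. We find that the
factors of $\mathfrak S$, which are positive, are $1+O(q_\fp^{-2})$, and that
$\sum_{E,\fm}\gamma(E,\fm)/\Nm\fm=\mathfrak S>0$.

Now define
\[
g_1(a):=\sum_{E,\fm}\frac{\gamma(E,\fm)}{\Nm\fm}\,g(a+a_{E,\fm}).
\]
The coefficients are absolutely summable, so $g_1$ is Lipschitz and has
integral $\mathfrak S\int_Ag$. If $\delta$ is small enough, then in every
nonzero term
\[
g(a+a_{E,\fm})\ll e^{-\delta|a|+\delta|a_{E,\fm}|}
\leq e^{-\delta|a|}(\Nm\fm)^{1/3}.
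\]
So $g_1$ decays, by \eqref{eq:moment}.

Expanding the definitions gives the absolutely convergent sum
\[
(\mu_Sg_1)(0,-t)=\sum_{E,\,\fm,\,(\fa_s)_{s\in S}}
\frac{\gamma(E,\fm)}{\Nm\fn}\,g\big([D],\log\Nm\fn-t\big),
\]
where $D=E+\sum_ss\otimes\fa_s$ and $\fn=\fm\prod_s\fa_s$. Collect the terms
with given $(D,\fn)$. The sum of $\gamma(E,\fm)$ over these terms is the
product over $\fp$ of the coefficients of $Y^{D_\fp}X^{\ord_\fp\fn}$ in
\eqref{eq:local}. It is therefore $1$ if $\fn=\prod_\fp\fp^{\Phi(D_\fp)}$ and
$0$ otherwise. In the first case $\log\Nm\fn=h_0(D)$, so we obtain the right
side of \eqref{eq:N1}.
\end{proof}

\subsection{Error terms}
Integration against $\varepsilon$, in any number of variables, preserves
exponential decay.

\begin{lem}\label{lem:errors}
If $f:A\to\RR$ is Lipschitz and decays, then $\varepsilon_If$ decays for
every $I\subset S$.
\end{lem}

\begin{proof}
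We may assume $I\neq\emptyset$. Write $\varepsilon_If=\sum_{\mathbf k}
f_{\mathbf k}$, where $\mathbf k=(k_s)\in\ZZ_{\geq0}^I$ and
\[
f_{\mathbf k}(a)=\int_{\cC^I}f\Big(a+\sum_{s\in I}\iota_s(z_s)\Big)
\prod_{s\in I}d\varepsilon^{(k_s)}(z_s).
\]
Put $k=\max_sk_s$. We bound $f_{\mathbf k}$ in two ways, using both times
that the measures $\varepsilon^{(k_s)}$ have bounded total variation.

For $\xi\in\RR^r$, the element $\iota_s([\xi])$ is the image of
$((\xi_v\bar s)_v,\sum_v\xi_v)\in V^r\times\RR$. So the function
$z\mapsto f(a'+\iota_s(z))$ on $\cC$ has norm $O(1)$, uniformly in $a'\in A$.
Integrate first in a variable $z_s$ with $k_s=k$. Then
Proposition~\ref{prop:ideals} gives
\[
f_{\mathbf k}(a)\ll e^{-k/m}.
\]
On the other hand, $|\sum_s\iota_s(z_s)|\ll k+1$ on the support of the
measure. So the decay of $f$ gives, for some constant $M$,
\[
f_{\mathbf k}(a)\ll e^{-\delta|a|+Mk}.
\]
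Choose $\eta\in(0,1)$ so small that $(1-\eta)/m-\eta M\geq1/(2m)$. The
geometric mean of the two bounds, with weights $1-\eta$ and $\eta$, gives
\[
f_{\mathbf k}(a)\ll e^{-\eta\delta|a|}\,e^{-k/(2m)} .
\]
At most $(k+1)^{\#I}$ tuples have maximum $k$, so the sum over $\mathbf k$ is
$O(e^{-\eta\delta|a|})$.
\end{proof}

\subsection{Final calculations}
\subsubsection{}
Let $C$ be the constant of Theorem~\ref{thm:main}. It is positive, because
$\alpha$ and $\mathfrak S$ are.

\begin{thm}\label{thm:integrated}
There are $\delta>0$ and a polynomial $Q$ with leading term $Ct^{b-1}$ such
that
\[
\cN_1(t)=e^tQ(t)+O(e^{(1-\delta)t})\qquad(t\geq0).
\]
\end{thm}

\begin{proof}
Substitute $\mu=\lambda+\varepsilon$ in each variable in
Proposition~\ref{prop:euler}. By the definition of $\lambda$ and the formula
for $\iota_s$ in coordinates,
\[
e^{-t}\cN_1(t)=\sum_{I\subset S}(\lambda_I\varepsilon_{S-I}g_1)(0,-t)
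=\sum_{I\subset S}\kappa^{\#I}J_I(f_I;t),
\]
where
\[
f_I(\xxx,\tau):=\int_{(\cC^0)^I}(\varepsilon_{S-I}g_1)
\Big(\sum_{s\in I}s\otimes\theta_s,\ \xxx,\ \tau\Big)\prod_{s\in I}d\theta_s .
\]
Each $f_I$ decays, by Lemma~\ref{lem:errors}. By Proposition~\ref{prop:cones}
and \eqref{eq:bI}, the sum equals $Q(t)+O(e^{-\delta t})$ for a polynomial
$Q$ of degree at most $b-1$. Only $I=S$ contributes to the coefficient of
$t^{b-1}$, which is $\alpha\kappa^{b+d}\int f_S$.

Since $S$ generates $N$, the continuous homomorphism
\[
(\cC^0)^S\to K,\qquad(\theta_s)_s\mapsto\sum_ss\otimes\theta_s
\]
is surjective. It therefore carries the Haar probability measure to the Haar
probability measure. Hence $\int f_S=\int_Ag_1=\mathfrak S\int_Ag$, and
Lemma~\ref{lem:g} shows that the coefficient is $C$.
\end{proof}

\begin{cor}\label{cor:main}
Theorem~\ref{thm:main} holds with $P=Q+Q'$.
\end{cor}

\begin{proof}
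Put $\cN(t)=\#\{x\in\TT(F)\mid\log H(x)\leq t\}$. This function is
nondecreasing, and $\cN_1(t)=\int_{-\infty}^t\cN$. So for $t\geq1$ and
$0<\eta\leq1$ we have
\[
\frac{\cN_1(t)-\cN_1(t-\eta)}\eta\leq\cN(t)\leq
\frac{\cN_1(t+\eta)-\cN_1(t)}\eta .
\]
By Theorem~\ref{thm:integrated} and Taylor's formula, both quotients are
\[
e^t\big(Q(t)+Q'(t)\big)+O\big(\eta\,t^{b-1}e^t+\eta^{-1}e^{(1-\delta)t}\big).
\]
For $\eta=e^{-\delta t/2}$ the error is $O(e^{(1-\delta/3)t})$. Put
$t=\log B$, and note that $Q+Q'$ has the same leading term as $Q$.
\end{proof}

\subsubsection{}
We close with the consequence for the height zeta function and two checks of
the constant.

\begin{rem}
For $\Re z>1$ we have
\[
\sum_{x\in\TT(F)}H(x)^{-z}=z\int_0^\infty\cN(t)e^{-zt}\,dt .
\]
By Theorem~\ref{thm:main}, this function continues meromorphically to
$\Re z>1-\delta$. Its only pole there is at $z=1$, has order $b$, and has
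leading Laurent coefficient $(b-1)!\,C$. In \cite[Theorem 4.4.4]{DY} that
coefficient is expressed as a limit of adelic integrals. Our computation is
independent of that expression and of its measure normalizations.
\end{rem}

\begin{rem}
Integrating over each maximal cone gives
\[
\int_Ve^{-\phi}=\sum_{\sigma\in\Sigma(d)}
\big|\det(\bar b_\rho)_{\rho\subset\sigma}\big| .
\]
\begin{enumerate}
\item For $\XX=\PP^d$ we have $b=1$, $\alpha=1/(d+1)$, $\int_Ve^{-\phi}=d+1$
and $\mathfrak S=\zeta_F(d+1)^{-1}$. We recover Schanuel's constant
\cite{Schanuel}:
\[
C=\frac{hR}{w\,\zeta_F(d+1)}
\Big(\frac{2^{r_1}(2\pi)^{r_2}}{\sqrt\Delta}\Big)^{d+1}(d+1)^{r-1}.
\]
\item For $\XX=B\mu_2$ over $\QQ$ we are counting squarefree integers of
either sign by absolute value. Here $d=0$, $b=1$, $\alpha=\kappa=1$ and
$[U:U^2]=2$, so $C=2/\zeta(2)$, as it should be.
\end{enumerate}
\end{rem}

\end{document}
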